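\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\dM}{d_{\mathrm{mut}}}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\slope}{sl}
\DeclareMathOperator{\Perm}{Perm}

\begin{document}

\title{Two questions on shortest flip sequences between wiring diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any two wiring diagrams on $m$ wires are connected by triangle flips. The
number of flips needed is at least the number of triangles on which the two
diagrams disagree, and the difference between these numbers is called the
\emph{excess}. Marc recently proved that the flip distance is NP-hard to
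compute. He asked whether pairs of excess zero can be recognized in polynomial
time, and whether the flip graph sits isometrically inside the mutation graph
of oriented matroids of rank three.

In this note we settle both questions. Recognizing excess zero is NP-complete,
even for arrangements of straight lines, and it is NP-hard to distinguish
excess zero from excess at least $m^{3-\eta}$, for any fixed $\eta>0$. The
embedding in the mutation graph is not isometric: moving the line at infinity
can save a number of flips which is cubic in $m$. Both proofs translate flip
sequences into shortest paths on a permutohedron which have to pass prescribed
hexagons on prescribed sides.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{wiring diagram} is a picture of a reduced word for the longest
permutation in $S_m$, taken up to commutation moves. Wiring diagrams are the
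elements of the \emph{higher Bruhat order} $B(m,2)$ \cite{MS,Ziegler}, and they
can also be viewed as simple pseudoline arrangements, as rhombus tilings of a
$2m$-gon, or as \emph{signotopes} \cite{FW01}. A braid move, or \emph{flip},
reverses the triangle formed by one triple of wires. So the flip distance
between two diagrams is bounded below by their \emph{Hamming distance}, the
number of triples whose triangles are oriented differently. Felsner and Weil
\cite{FW00} showed that the bound is attained when all these triples have to be
flipped in the same direction. Bodini, Fernique, Rao and R\'emila \cite{BFRR}
showed that it is attained for rhombus tilings with at most four edge
directions, but not in general. The analogous bound for reduced words, where
commutation moves are counted too, was studied in \cite{AD,RR}.

Recently Marc \cite{Marc} proved that computing the flip distance is NP-hard,
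as is computing distances in mutation graphs of oriented matroids. The first
two open problems in \cite[Section 9]{Marc} are the following.
\begin{enumerate}
\item Is there a polynomial-time test for whether the flip distance of two
wiring diagrams equals their Hamming distance?
\item A wiring diagram together with the line at infinity is an oriented
matroid of rank three. Does the distance between two diagrams stay the same if
one is also allowed to flip triangles which involve the line at infinity?
\end{enumerate}

We show that the problem in (1) is NP-complete (Theorem \ref{thm:hard}), and
that the answer to (2) is no (Theorem \ref{thm:fibre}). The two results have a
common source. If we record the order in which the last wire meets the others,
a flip sequence becomes a path along the edges of a permutohedron, and each
triangle which is never flipped forbids one side of a family of hexagonal
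faces. We construct pairs of diagrams for which this is the only restriction.
Such restrictions are expressive enough to encode satisfiability. On the other
hand, one can evade them by temporarily changing the order of the slopes.

\section{Background}\label{sec:background}

\subsection{The permutohedron and reduced words}

We write $[n]=\{1,\dots,n\}$. We identify the vertices of the permutohedron
$\Perm_n$ with the linear orders on $[n]$, which we picture vertically. Two
orders span an edge if and only if they disagree on exactly one pair of
elements; this pair is then consecutive in both. A path along edges is a
shortest path if and only if no pair is swapped twice. For a linear order $\pi$
and $a\neq b$, we set $s_\pi(a,b)=+$ if $b$ is above $a$, and $s_\pi(a,b)=-$
otherwise.

\begin{definition}\label{def:obey}
A \emph{constraint} $(a,b,c;\epsilon)$ consists of three distinct elements and
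a sign. An order $\pi$ \emph{obeys} it if
$\epsilon\in\{s_\pi(a,b),s_\pi(c,b)\}$. So $(a,b,c;+)$ asks that $b$ be above
at least one of $a$ and $c$, while $(a,b,c;-)$ asks that $b$ be below at least
one of them.
\end{definition}

The six orders on $\{a,b,c\}$ form a hexagon. Of the two halves of the hexagon
which join the orders having $b$ in the middle, one consists of the orders
obeying $(a,b,c;+)$, and the other of the orders obeying $(a,b,c;-)$.

A reduced word for a permutation $w$ lists the inversions of $w$ in the order
in which they are created. Given two reduced words $u$ and $v$ for $w$, let
$L_2(u,v)$ consist of the pairs of disjoint inversions which $u$ and $v$ list
in opposite orders, together with the $321$-patterns whose three inversions
they list in opposite orders. One needs at least $|L_2(u,v)|$ commutation and
braid moves to turn $u$ into $v$, and sometimes more \cite{AD,RR}.

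\subsection{Signotopes and flips}

We will work with the following encoding of wiring diagrams, see
\cite{Ziegler,FW01}.

\begin{definition}
A \emph{signotope} on $[m]$ assigns a sign $\sigma(a,b,c)\in\{+,-\}$ to each
triple $a<b<c$, in such a way that for all $a<b<c<d$ the sequence
\begin{equation}\label{eq:packet}
\sigma(a,b,c),\quad \sigma(a,b,d),\quad \sigma(a,c,d),\quad \sigma(b,c,d)
\end{equation}
changes sign at most once. The \emph{flip graph} has the set $B(m,2)$ of
signotopes on $[m]$ as its vertices, two being adjacent when they differ on
exactly one triple. We write $d(\sigma,\tau)$ for the distance in this graph,
and $h(\sigma,\tau)$ for the number of triples on which $\sigma$ and $\tau$
differ. The \emph{excess} is $\exc(\sigma,\tau)=d(\sigma,\tau)-h(\sigma,\tau)$.
\end{definition}

Each flip changes the Hamming distance to $\tau$ by one. So the excess is a
nonnegative even integer, and it vanishes if and only if some walk from
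$\sigma$ to $\tau$ flips no triple twice.

The order in the next lemma is the familiar local sequence of the last wire.

\begin{lemma}\label{lem:last}
Let $\rho$ be a signotope on $[n+1]$. There is a linear order $\pi=\pi(\rho)$
on $[n]$ with $s_\pi(a,b)=\rho(a,b,n+1)$ for all $a<b\leq n$. It obeys
$(a,b,c;\rho(a,b,c))$ for all $a<b<c\leq n$.

If $\sigma,\tau\in B(n+1,2)$ have excess zero, then there is a shortest path in
$\Perm_n$ from $\pi(\sigma)$ to $\pi(\tau)$, all of whose vertices obey every
constraint $(a,b,c;\epsilon)$ such that $a<b<c\leq n$ and
$\sigma(a,b,c)=\tau(a,b,c)=\epsilon$.
\end{lemma}

\begin{proof}
Put $s(a,b)=\rho(a,b,n+1)$. By \eqref{eq:packet}, the sequence
$\rho(a,b,c),s(a,b),s(a,c),s(b,c)$ changes sign at most once. This rules out
$s(a,b)=-s(a,c)=s(b,c)$, so the relation defined by $s$ is transitive. It also
rules out $\rho(a,b,c)=-s(a,b)=s(b,c)$, which is the only way to disobey the
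constraint.

Now apply $\rho\mapsto\pi(\rho)$ to a walk which flips no triple twice, and
delete repetitions. Consecutive orders differ on one pair, and no pair is
swapped twice. A triple on which $\sigma$ and $\tau$ agree keeps its sign
throughout the walk, so the corresponding constraint is always obeyed.
\end{proof}

\subsection{Mutations and moving points}

A \emph{uniform chirotope of rank three} is an alternating sign function on
ordered triples of distinct elements which satisfies the sign version of the
three-term Grassmann--Pl\"ucker relations \cite{OM}. The basic example is given
by the signs of the determinants of a set of vectors in general position in
$\R^3$. In the \emph{mutation graph}, two such chirotopes on a given ground set
are adjacent if they differ on exactly one three-element subset \cite{RS}.

A signotope $\sigma$ on $[m]$ extends to a chirotope $F\sigma$ on
$[m]\cup\{\infty\}$ by setting $F\sigma(a,b,\infty)=+$ for $a<b$, and every
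uniform chirotope with these signs at $\infty$ arises in this way
\cite{Ziegler,FW01}. Thus $F$ identifies the flip graph with an induced
subgraph of the mutation graph, called the \emph{positive fibre} in
\cite{Marc}. We write $\dM(\sigma,\tau)$ for the distance from $F\sigma$ to
$F\tau$ in the whole mutation graph. Clearly
$$h(\sigma,\tau)\leq \dM(\sigma,\tau)\leq d(\sigma,\tau).$$

Given points $p_a=(x_a,y_a)$ for $a\in[m]$, we define their \emph{brackets} by
$$[a,b,c]=(y_b-y_a)(x_c-x_a)-(y_c-y_a)(x_b-x_a),\qquad [a,b,\infty]=x_b-x_a.$$
These are the determinants of the vectors $(1,x_a,-y_a)$ together with the
vector $(0,0,1)$, which is labeled $\infty$. When no bracket vanishes, their
signs form a uniform chirotope. If also $x_1<\dots<x_m$, this chirotope is
$F\sigma$, where $\sigma(a,b,c)=+$ exactly when $p_b$ lies above the segment
$p_ap_c$. We then say that the points \emph{realize} $\sigma$. Dually, $\sigma$
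is the signotope of the straight lines $t\mapsto x_at+y_a$.

We record a standard general position argument.

\begin{lemma}\label{lem:motion}
Let $p_1(t),\dots,p_m(t)$ be $C^1$ motions on a closed interval, with the
points distinct at all times. Suppose that each bracket is nonzero at both
endpoints and has only simple zeros. Then the initial and final chirotopes are
joined by a walk in the mutation graph which flips each triple as many times as
its bracket has zeros.
\end{lemma}

\begin{proof}
If we add sufficiently small constant vectors to the $p_a(t)$, then the
hypotheses, the two end chirotopes, and the number of zeros of each bracket are
unchanged, and the zeros move continuously. Suppose that two different brackets
vanish at $t_0$. Some $a\in[m]$ occurs in exactly one of them, and at time
$t_0$ that bracket is a nonconstant affine function of $p_a$. So a small
translation of $p_a(t)$ separates these two zeros, without merging any zeros
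which were already distinct. After finitely many such steps the signs change
one at a time, which gives the walk.
\end{proof}

\begin{corollary}\label{cor:same}
If $\sigma$ and $\tau$ have realizations with the same abscissas
$x_1<\dots<x_m$, then $\exc(\sigma,\tau)=0$.
\end{corollary}

\begin{proof}
Interpolate the ordinates linearly. The brackets $[a,b,c]$ are affine in $t$,
and the brackets $[a,b,\infty]$ are constant. So the walk of Lemma
\ref{lem:motion} stays in the positive fibre and flips no triple twice.
\end{proof}

\section{The excess of a pair of wiring diagrams}\label{sec:results}

In this section we state our results. We start with a small example, which
shows how Lemma \ref{lem:last} produces excess. Table \ref{table:seven}
describes a motion of seven points, depending on a small constant $\delta>0$.
The points $1,2,3$ form a nearly vertical column, and so do the points $4,5,6$.

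\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|ccc|ccc|c|}
\hline
$a$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$\\
\hline
$x_a(t)$ & $-\delta(t^2-1)$ & $-4\delta t$ & $\delta(t^2-1)$ &
$1-\delta$ & $1$ & $1+\delta$ & $10$\\
$y_a(t)$ & $t$ & $3$ & $-t$ & $1+t$ & $2$ & $1-t$ & $0$\\
\hline
$y_a(-5)$ & $-5$ & $3$ & $5$ & $-4$ & $2$ & $6$ & $0$\\
$y_a(5)$ & $5$ & $3$ & $-5$ & $6$ & $2$ & $-4$ & $0$\\
\hline
\end{tabular}
\vspace{.3cm}
\caption{Seven points $p_a(t)=(x_a(t),y_a(t))$, for $-5\leq t\leq 5$.}
\label{table:seven}
\end{table}

A direct computation gives
\begin{equation}\label{eq:columns}
[1,2,3]=-2\delta(t^2+3),\qquad [4,5,6]=2\delta.
\end{equation}
The other brackets of three points have the following limits as $\delta\to0$.
If $a$ and $b$ are in the same column and $c$ is not, then $[a,b,c]$ tends to a
nonzero constant times $y_b-y_a$, and the constant is positive for $c=7$. If
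$a\leq3<b\leq6$, then $[a,b,7]$ tends to $10(y_b-y_a)+y_a$. All these limits
are affine in $t$ and nonzero at $t=\pm5$. Moreover, for small $\delta$ the
abscissas are increasing at $t=\pm5$. So at these two times the points realize
signotopes, which we call $\rho_-$ and $\rho_+$. The orders $\pi(\rho_\pm)$ are
given by the heights $y_a(\pm5)$.

\begin{lemma}\label{lem:seven}
We have $\exc(\rho_-,\rho_+)\geq2$.
\end{lemma}

\begin{proof}
Otherwise the excess is zero, and Lemma \ref{lem:last} gives a shortest path
from $\pi(\rho_-)$ to $\pi(\rho_+)$ which always obeys $(1,2,3;-)$ and
$(4,5,6;+)$. At both ends of the path, and hence all along it, $4$ is above
$1$, $6$ is above $3$, and $5$ is below $2$. The elements $1$ and $3$ get
swapped, so at some vertex they are consecutive. There the first constraint
puts $2$ below both $1$ and $3$. But then $5$ is below both $4$ and $6$, which
the second constraint forbids.
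\end{proof}

Our first theorem says that obstructions of this kind are hard to detect.

\begin{theorem}\label{thm:hard}
Given $\sigma,\tau\in B(m,2)$, it is NP-complete to decide whether
$\exc(\sigma,\tau)=0$. This remains true when $\sigma$ and $\tau$ are given by
realizations with rational coordinates. Moreover, for each fixed $\eta>0$, it
is NP-hard to distinguish pairs in $B(m,2)$ of excess zero from pairs of excess
at least $m^{3-\eta}$.
\end{theorem}

In particular, unless $\mathrm{P}=\mathrm{NP}$, the flip distance cannot be
computed in time which is polynomial for each fixed value of the excess. Note
also that a walk of length $h(\sigma,\tau)$ from $F\sigma$ to $F\tau$ cannot
leave the positive fibre. This gives the following.

\begin{corollary}
It is NP-complete to decide whether the mutation distance of two uniform
chirotopes of rank three equals their Hamming distance.
\end{corollary}

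Our second theorem says that when the excess is positive, it can pay to leave
the positive fibre.

\begin{theorem}\label{thm:fibre}
For each $k\geq1$ there are realizable $\sigma,\tau\in B(7k,2)$ with
$$d(\sigma,\tau)\geq h(\sigma,\tau)+2k^3\qquad\text{and}\qquad
\dM(\sigma,\tau)\leq h(\sigma,\tau)+6k^2.$$
Hence for $k\geq4$ the positive fibre is not an isometric subgraph of the
mutation graph.
\end{theorem}

The flip graph on $B(m,2)$ has diameter $\binom m3$ \cite{FZ}, so the
difference $d-\dM$ cannot grow faster than it does here. Theorem \ref{thm:hard}
is proved in Section \ref{sec:hard}, and Theorem \ref{thm:fibre} in Section
\ref{sec:fibre}. In both proofs we use the standard device of replacing each
element by many copies, together with the following lower bound.

\begin{lemma}\label{lem:average}
Let $\sigma,\tau\in B(N,2)$ with $N\geq3$, and let $\sigma',\tau'$ be
signotopes on $[N]\times[k]$, ordered lexicographically. Suppose that $\sigma'$
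and $\tau'$ restrict to $\sigma$ and $\tau$ on each \emph{transversal}
$\{(1,i_1),\dots,(N,i_N)\}$. Then
$\exc(\sigma',\tau')\geq k^3\exc(\sigma,\tau)$.
\end{lemma}

\begin{proof}
Fix a shortest walk from $\sigma'$ to $\tau'$. Define the \emph{surplus} of a
triple to be the number of times it is flipped, reduced by one if $\sigma'$ and
$\tau'$ differ on it. The surpluses are nonnegative and add up to
$\exc(\sigma',\tau')$. On any transversal our walk induces a walk from $\sigma$
to $\tau$, so the triples inside the transversal have total surplus at least
$\exc(\sigma,\tau)$. There are $k^N$ transversals, and each triple lies in at
most $k^{N-3}$ of them. Summing over all transversals gives the result.
\end{proof}

\section{Paths on the permutohedron and the proof of Theorem \ref{thm:hard}}
\label{sec:hard}

We first show that for constraints on disjoint triples, Lemma \ref{lem:last}
has a converse (Proposition \ref{prop:converse}). We then encode satisfiability
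by such constraints (Proposition \ref{prop:sat}), and finally amplify the
excess (Lemma \ref{lem:cable}).

\begin{definition}
A \emph{block system} is a partition of $[n]$ into successive intervals
$J_1,\dots,J_r$ of size one or three, called \emph{blocks}, together with a
constraint $(a,b,c;\epsilon_j)$ for each block $J_j=\{a<b<c\}$ of size three. A
linear order on $[n]$ is \emph{admissible} if it obeys all these constraints.
We regard $J_{r+1}=\{n+1\}$ as one more block. For an admissible order $\pi$
and $1\leq a<b<c\leq n+1$, we set
\begin{equation}\label{eq:sigmapi}
\sigma_\pi(a,b,c)=
\begin{cases}
s_\pi(a,b) & \text{if $b$ and $c$ lie in different blocks,}\\
s_\pi(c,b) & \text{if $b$ and $c$ lie in one block and $a$ lies in another,}\\
\epsilon_j & \text{if $\{a,b,c\}=J_j$.}
\end{cases}
\end{equation}
\end{definition}

\begin{lemma}\label{lem:realize}
If $\pi$ is admissible, then $\sigma_\pi$ is a signotope, and a rational
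realization of it can be computed in polynomial time. If two admissible orders
$\pi$ and $\pi'$ span an edge of $\Perm_n$, then $\sigma_\pi$ and
$\sigma_{\pi'}$ have realizations with the same abscissas.
\end{lemma}

\begin{proof}
Let $y_a\in[n]$ be the position of $a$ in $\pi$, counted from the bottom, and
let $y_{n+1}=0$. Put $M=8n$. If $J_j$ is a singleton, give its element the
abscissa $M^j$. If $J_j=\{a<b<c\}$, use the abscissas $M^j$, $M^j+\theta_j$,
$M^j+1$, where we make one of the choices
\begin{equation}\label{eq:theta}
\theta_j=\tfrac1{4n}\quad\text{(allowed if $s_\pi(a,b)=\epsilon_j$)},\qquad
\theta_j=1-\tfrac1{4n}\quad\text{(allowed if $s_\pi(c,b)=\epsilon_j$)}.
\end{equation}
Since $\pi$ is admissible, at least one choice is allowed.

Write $\slope(a,b)$ for the slope of the segment $p_ap_b$. For $a<b<c$, the
sign of $[a,b,c]$ is that of $\slope(a,b)-\slope(b,c)$. Any two ordinates
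differ by at least $1$ and at most $n$. So if $a$ and $b$ are in the same
block, then $|\slope(a,b)|\geq1$. If $b\in J_j$ and $a$ is in an earlier block,
then $M^j/2\leq x_b-x_a\leq M^j$, and so
$$M^{-j}\leq|\slope(a,b)|\leq 2nM^{-j}<M^{-(j-1)}.$$
It follows that $|\slope(a,b)|>|\slope(b,c)|$ in the first case of
\eqref{eq:sigmapi}, so that $[a,b,c]$ has sign $s_\pi(a,b)$. In the second case
$|\slope(b,c)|>|\slope(a,b)|$, and the sign is $s_\pi(c,b)$. In the third case,
the segment of width $\frac1{4n}$ has slope at least $4n$ in absolute value,
and the other has slope at most $2n$ in absolute value. By \eqref{eq:theta} the
sign is $\epsilon_j$. So our points realize $\sigma_\pi$.

Now let $\pi$ and $\pi'$ be adjacent and admissible. If some block $\{a<b<c\}$
had no choice in \eqref{eq:theta} which is allowed for both, then $\pi$ and
$\pi'$ would disagree on both $\{a,b\}$ and $\{b,c\}$. This is impossible, so
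we can use the same abscissas for the two orders.
\end{proof}

\begin{proposition}\label{prop:converse}
Let $\pi_-$ and $\pi_+$ be admissible. Then
$\exc(\sigma_{\pi_-},\sigma_{\pi_+})=0$ if and only if some shortest path from
$\pi_-$ to $\pi_+$ in $\Perm_n$ consists of admissible orders.
\end{proposition}

\begin{proof}
By \eqref{eq:sigmapi} we have $\pi(\sigma_\pi)=\pi$, and both signotopes take
the value $\epsilon_j$ on each block $J_j$ of size three. So if the excess is
zero, Lemma \ref{lem:last} provides the path.

Conversely, let $\pi_-=\pi_0,\pi_1,\dots,\pi_l=\pi_+$ be such a path. As a
function of $\pi$, each sign $\sigma_\pi(a,b,c)$ is either constant or
determined by the order of a single pair. So it changes at most once along the
path. Using Lemma \ref{lem:realize} and Corollary \ref{cor:same}, we get
$$d(\sigma_{\pi_-},\sigma_{\pi_+})
\leq\sum_{i=1}^l d(\sigma_{\pi_{i-1}},\sigma_{\pi_i})
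=\sum_{i=1}^l h(\sigma_{\pi_{i-1}},\sigma_{\pi_i})
=h(\sigma_{\pi_-},\sigma_{\pi_+}).\qedhere$$
\end{proof}

Finding such a path amounts to completing a partial assignment of triangle
orientations. Completion problems of this kind were shown to be hard by Knuth
\cite{Knuth} for CC systems, and by Bergold, Scheucher and Schr\"oder
\cite{BSS} for many related structures. We need the prescribed triples to be
disjoint, and we give a direct reduction.

Let $\Phi$ be a Boolean formula in conjunctive normal form in the variables
$v_1,v_2,\dots$, in which every clause involves exactly three distinct
variables. Satisfiability of such formulas is NP-complete \cite{GJ}. We build a
block system and two admissible orders from $\Phi$ in three steps.

\medskip
{\bf Step 1.} The \emph{core elements} are two symbols $\alpha$ and $\omega$,
three symbols $v_i,e_i,\bar v_i$ for each variable, and two symbols $f_C,g_C$
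for each clause. We list them starting with $\alpha$, continuing with
$v_1,e_1,\bar v_1,v_2,e_2,\bar v_2,\dots$, and ending with $\omega$. If $C$ has
literals $\lambda_1,\lambda_2,\lambda_3$ on the variables with indices $i<j<l$,
we insert $f_C$ between $\bar v_i$ and $v_{i+1}$, and $g_C$ between $\bar v_j$
and $v_{j+1}$. The \emph{core constraints} are
\begin{gather}
(v_i,e_i,\bar v_i;+),\qquad(\alpha,e_i,\omega;-)
\qquad\text{for each variable,}\label{eq:var}\\
(\lambda_1,f_C,\lambda_2;-),\qquad(f_C,g_C,\lambda_3;-),\qquad
(\alpha,g_C,\omega;+)\qquad\text{for each clause.}\label{eq:clause}
\end{gather}
In each of them, the three elements appear in the order of our list.

{\bf Step 2.} For each core constraint $K=(a,b,c;\epsilon)$ we create three new
elements $a_K,b_K,c_K$, which we call \emph{copies} of $a,b,c$. If
$\epsilon=+$, then $a_K$ and $c_K$ are \emph{upper} copies and $b_K$ is a
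\emph{lower} copy. If $\epsilon=-$, then $a_K$ and $c_K$ are lower copies and
$b_K$ is an upper copy. These three elements form a block, with constraint
$(a_K,b_K,c_K;\epsilon)$. Each core element forms a block by itself. We number
all the elements block by block, with $a_K,b_K,c_K$ in this order, and obtain a
block system.

{\bf Step 3.} The \emph{family} of a core element consists of the element and
its copies. In both $\pi_-$ and $\pi_+$, each family occupies consecutive
positions, with the lower copies below the core element and the upper copies
above it. In $\pi_+$ the families follow the list of Step 1 from bottom to top,
and in $\pi_-$ they follow it from top to bottom. The upper copies in a family
are ordered arbitrarily in $\pi_+$, and in the opposite way in $\pi_-$; the
same goes for the lower copies. In both orders $b_K$ lies between $a_K$ and
$c_K$, so both are admissible.

\begin{proposition}\label{prop:sat}
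The following are equivalent.
\begin{enumerate}
\item $\Phi$ is satisfiable.
\item One can pass from $\pi_-$ to $\pi_+$, never reversing a pair twice, by
moves of two kinds: swapping two consecutive elements of different blocks, and
reversing a block of size three which occupies consecutive positions.
\item Some shortest path from $\pi_-$ to $\pi_+$ in $\Perm_n$ consists of
admissible orders.
\end{enumerate}
\end{proposition}

\begin{proof}
$(1)\Rightarrow(2)$. Fix a satisfying assignment. We first find points
$p_a=(x_a,y_a)$ for the core elements, with abscissas increasing along the
list, such that for each core constraint $(a,b,c;\epsilon)$ the point $p_b$ is
strictly above the segment $p_ap_c$ if $\epsilon=+$, and strictly below it if
$\epsilon=-$.

Choose any increasing abscissas for the elements other than the $e_i$, and let
$H$ be large. Give $\alpha$ and $\omega$ height $0$, true literals height
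$H^2$, and false literals height $-1$. Give $e_i$ height $-\frac12$ and $g_C$
height $1$. Give $f_C$ height $H$ if $\lambda_1$ or $\lambda_2$ is true, and
height $-2$ otherwise. The conditions involving $\alpha$ and $\omega$ clearly
hold. Over $f_C$, the segment joining $\lambda_1$ and $\lambda_2$ has height of
order $H^2$ if one of them is true, and height $-1$ otherwise; so it passes
above $f_C$. Since $C$ is satisfied, one of $f_C$ and $\lambda_3$ has height at
least $H$, and the other has height at least $-2$; so the segment joining them
passes above $g_C$. Having fixed $H$, choose the abscissa of $e_i$ so close to
that of the false one of $v_i,\bar v_i$ that the segment joining these two
literals has height less than $-\frac12$ there. Now all the conditions hold.

Next consider the lines $\ell_a(t)=x_at+y_a$. After a small change of the
$y_a$, no three of them are concurrent. Let $K=(a,b,c;+)$ be a core constraint.
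Then $\ell_b$ exceeds a convex combination of $\ell_a$ and $\ell_c$ by a
positive constant, so it passes above their crossing. Hence the open region
lying above $\ell_a$ and $\ell_c$ and below $\ell_b$ is nonempty. Choose a
point $z_K$ in this region, and assign to $a_K,b_K,c_K$ the lines through $z_K$
which are parallel to $\ell_a,\ell_b,\ell_c$. For $K=(a,b,c;-)$ do the same,
with above and below interchanged. In either case, the line of an upper copy
lies above the line of its core element, and the line of a lower copy lies
below it. We choose the points $z_K$ one at a time, so that $z_K$ is on no
earlier line and the three new lines pass through no earlier crossing. This
only excludes finitely many lines from the region. In the end all lines are
distinct, and the only points on more than two lines are the $z_K$, each of
which lies on just the three lines of its block.

As in \cite{GP}, we record the vertical order of the lines as $t$ goes from
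$-\infty$ to $\infty$, treating simultaneous crossings one after another. This
gives a sequence of moves of the two allowed kinds, in which no pair is
reversed twice and no pair within a family is reversed at all. Its first and
last orders agree with $\pi_-$ and $\pi_+$, except for the order among the
upper copies, and among the lower copies, of each family. We correct this by
adding a shortest sequence of swaps at each end. Two upper (or two lower)
copies in a family lie in different blocks, and they are ordered oppositely in
$\pi_-$ and $\pi_+$. So these swaps are allowed moves, and each such pair is
swapped at exactly one of the two ends.

$(2)\Rightarrow(3)$. The moves keep each $b_K$ between $a_K$ and $c_K$, so all
the orders in the sequence are admissible. Replace each reversal of a block by
the three swaps along that half of the hexagon which obeys the constraint of
the block. The result is a path of admissible orders which swaps no pair twice.

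$(3)\Rightarrow(1)$. A core element and one of its copies are in the same order
in $\pi_-$ and $\pi_+$, and hence all along the path. It follows that every
order on the path obeys the core constraints. Indeed, if $K=(a,b,c;+)$ and $b$
were below both $a$ and $c$, then the lower copy $b_K$ would be below both of
the upper copies $a_K$ and $c_K$, contradicting admissibility. The case of the
sign $-$ is symmetric.

The elements $\alpha$ and $\omega$ get swapped, so they are consecutive in some
order on the path. In this order, every other element is either above both of
them or below both of them; call it \emph{high} or \emph{low} accordingly. By
\eqref{eq:var}, $e_i$ is low and lies above $v_i$ or $\bar v_i$. So $v_i$ and
$\bar v_i$ are not both high, and there is an assignment which makes all high
literals true. By \eqref{eq:clause}, $g_C$ is high, hence so is $f_C$ or
$\lambda_3$, and hence so is one of $\lambda_1,\lambda_2,\lambda_3$. Therefore
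the assignment satisfies $\Phi$.
\end{proof}

For $\sigma\in B(N,2)$, we define a sign function $\sigma^{[k]}$ on the triples
of the lexicographically ordered set $[N]\times[k]$. A triple with first
coordinates $a\leq b\leq c$ gets the sign $\sigma(a,b,c)$ if $a<b<c$, the sign
$+$ if $a=b$, and the sign $-$ if $a<b=c$.

\begin{lemma}\label{lem:cable}
For $N\geq3$ and $\sigma,\tau\in B(N,2)$, the functions $\sigma^{[k]}$ and
$\tau^{[k]}$ are signotopes, and
$\exc(\sigma^{[k]},\tau^{[k]})=k^3\exc(\sigma,\tau)$.
\end{lemma}

\begin{proof}
For four elements with distinct first coordinates, the sequence
\eqref{eq:packet} is one which occurs in $\sigma$. For the other patterns of
first coordinates, with $a<b<c$, it is as follows:
$$\begin{array}{c|c|c|c|c|c}
aaaa,\ aaab & aabb & abbb & aabc & abbc & abcc\\ \hline
{+}{+}{+}{+} & {+}{+}{-}{-} & {-}{-}{-}{+} &
{+}\,{+}\,s\,s' & {-}\,s\,s'\,{+} & s\,s'\,{-}\,{-}
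\end{array}$$
Here $s$ and $s'$ are the signs of two triples lying over $\{a,b,c\}$. They are
equal, so $\sigma^{[k]}$ is a signotope.

Suppose that $\sigma$ and $\sigma'$ differ only on $\{a,b,c\}$. Let $I$ be an
order ideal in the product order on $\{(i,-j,l) : i,j,l\in[k]\}$. Modify
$\sigma^{[k]}$ by giving the triple $(a,i),(b,j),(c,l)$ the sign $+$ exactly
when $(i,-j,l)\in I$. Then $(s,s')=(-,+)$ does not occur in the patterns $aabc$
and $abcc$, and $(s,s')=(+,-)$ does not occur in the pattern $abbc$. Four
elements with distinct first coordinates still give a sequence which occurs in
$\sigma$ or in $\sigma'$. So the result is a signotope. Changing $I$ one
element at a time, we connect $\sigma^{[k]}$ to $\sigma'^{[k]}$ by $k^3$ flips.

It follows that $d(\sigma^{[k]},\tau^{[k]})\leq k^3d(\sigma,\tau)$. Since
$h(\sigma^{[k]},\tau^{[k]})=k^3h(\sigma,\tau)$, this gives one inequality, and
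Lemma \ref{lem:average} gives the other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
A walk which flips no triple twice has length at most $\binom m3$, so the
problem is in NP. Given $\Phi$, construct $\pi_\pm$ as above, and let
$\sigma=\sigma_{\pi_-}$ and $\tau=\sigma_{\pi_+}$. By Lemma \ref{lem:realize},
we can compute these signotopes, with rational realizations, in polynomial
time. By Propositions \ref{prop:converse} and \ref{prop:sat}, their excess is
zero if and only if $\Phi$ is satisfiable.

For the last statement, put $N=n+1$, $k=N^{\lceil3/\eta\rceil}$ and $m=Nk$, so
that $N^3\leq m^\eta$. By Lemma \ref{lem:cable}, the pair
$\sigma^{[k]},\tau^{[k]}\in B(m,2)$ has excess zero if $\Phi$ is satisfiable,
and excess at least $k^3=m^3/N^3\geq m^{3-\eta}$ otherwise.
\end{proof}

Condition (2) of Proposition \ref{prop:sat} gives the corresponding statement
for reduced words.

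\begin{corollary}
Given two reduced words $u$ and $v$ for a permutation $w$, it is NP-complete to
decide whether $u$ can be turned into $v$ by $|L_2(u,v)|$ commutation and braid
moves. This holds even if $w$ is a direct sum of copies of $21$ and $321$.
\end{corollary}

\begin{proof}
Membership in NP is clear. Let $w$ have a summand $21$ for each singleton block
of $[n]$, and a summand $321$ for each block of size three. Identify the
inversions of $w$ with $[n]$, so that $b_K$ is the inversion formed by the two
outer entries of its summand. The reduced words for $w$ then correspond to the
linear orders in which each $b_K$ lies between $a_K$ and $c_K$, and commutation
and braid moves are the two kinds of moves in Proposition \ref{prop:sat}(2).
Let $u$ and $v$ correspond to $\pi_-$ and $\pi_+$. A sequence of moves from $u$
to $v$ has length $|L_2(u,v)|$ exactly when it reverses no pair twice.
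\end{proof}

\section{Shortcuts in the mutation graph}\label{sec:fibre}

In this section we return to the motion in Table \ref{table:seven}. We will see
that it flips no triple of points twice. This is consistent with Lemma
\ref{lem:seven}, because the abscissas of the points $1,2,3$ change their order
along the way. When each point is replaced by $k$ nearby points, these changes
cost $O(k^2)$ mutations, whereas the excess grows like $k^3$.

\begin{proof}[Proof of Theorem \ref{thm:fibre}]
Call a $C^1$ function on $[-5,5]$ \emph{tame} if it is nonzero at $\pm5$, and
has either no zero or a single, simple zero. Tameness is an open condition in
the $C^1$ norm, and a tame function has a zero exactly when its signs at $-5$
and $5$ differ. An affine function which is nonzero at $\pm5$ is tame.

By \eqref{eq:columns} and the limits computed after it, we can fix $\delta>0$
so small that all brackets $[a,b,c]$ of the seven points are tame. We may also
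assume that $[a,b,\infty]>0$ at all times for $a<b$, except for the three
brackets
\begin{equation}\label{eq:three}
[1,2,\infty]=\delta(t^2-4t-1),\quad
[1,3,\infty]=2\delta(t^2-1),\quad
[2,3,\infty]=\delta(t^2+4t-1).
\end{equation}
Each of these is positive at $\pm5$ and has two simple zeros in between. The
seven points are distinct at all times: for the points $1,2,3$ this follows
from \eqref{eq:columns}, and any other two have different abscissas.

For a small $\gamma>0$, consider the $7k$ points
$$p_{(a,i)}(t)=p_a(t)+(\gamma i,\gamma^2i^2),\qquad (a,i)\in[7]\times[k],$$
labeled in lexicographic order. They too are distinct at all times. We claim
that every bracket of three of these points is tame, once $\gamma$ is small
enough. There are three cases; all limits are taken in the $C^1$ norm as
$\gamma\to0$.
\begin{itemize}
\item If the first coordinates $a,b,c$ are distinct, then the bracket tends to
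$[a,b,c]$, which is tame.
\item If $a\neq b$ and $i\neq j$, then $\gamma^{-1}[(a,i),(a,j),(b,l)]$ tends to
$(i-j)(y_b-y_a)$. This is affine in $t$, and by Table \ref{table:seven} it is
nonzero at $\pm5$.
\item If the first coordinates are all equal, then the three points lie on a
parabola which moves by translation, so the bracket is a nonzero constant.
\end{itemize}
Next consider the brackets $[(a,i),(b,j),\infty]$ with $(a,i)<(b,j)$. For $a=b$
such a bracket is a positive constant, and for $a<b$ it tends to
$[a,b,\infty]$. So for small $\gamma$ they are all positive at $\pm5$. By
\eqref{eq:three}, exactly $3k^2$ of them have two simple zeros, and the rest
have no zeros.

Thus at $t=-5$ and $t=5$ our points realize signotopes $\sigma$ and $\tau$ in
$B(7k,2)$. The brackets have $h(\sigma,\tau)+6k^2$ zeros in total, so Lemma
\ref{lem:motion} gives
$$\dM(\sigma,\tau)\leq h(\sigma,\tau)+6k^2.$$
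On the other hand, for small $\gamma$ the signotopes $\sigma$ and $\tau$
restrict to $\rho_-$ and $\rho_+$ on every transversal. By Lemmas
\ref{lem:seven} and \ref{lem:average}, we have $\exc(\sigma,\tau)\geq2k^3$.
Finally, $2k^3>6k^2$ for $k\geq4$.
\end{proof}

\begin{remark}
The signotopes $\rho_-$ and $\rho_+$ differ on $30$ triples, and $16$ pairs of
points in Table \ref{table:seven} change their vertical order. So in the proof
above, $h(\sigma,\tau)=30k^3+16\cdot2k\binom k2=46k^3-16k^2$. Hence
$d(\sigma,\tau)/\dM(\sigma,\tau)\geq\frac{24}{23}-o(1)$ as $k\to\infty$.
\end{remark}

\end{document}
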